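\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The GHS inequality for $O(N)$ ferromagnets on trees and at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Griffiths--Hurst--Sherman (GHS) inequality implies that the magnetization of an Ising ferromagnet is concave in a positive field. We study the corresponding question for spins with a continuous symmetry. We prove the inequality for the $O(N)$ Villain model on every tree, for all $N\geq2$, all couplings and all nonnegative fields. On arbitrary graphs, we prove it for the $N\to\infty$ limit of the standard $O(N)$ model, and deduce it for all large $N$ when the graph and couplings are fixed and the rescaled fields are bounded. We also show that it is false for the spin-$\frac12$ quantum XY ferromagnet. For the positive results, we write the third derivative of the pressure in terms of cubic moments, and find their signs by maximum principles and a comparison of skewness. The standard model at fixed $N$ on a general graph remains open.
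\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The inequality of Griffiths, Hurst, and Sherman \cite{GHS,Leb} states that the truncated three-point function of an Ising ferromagnet in nonnegative fields is nonpositive. Equivalently, covariances decrease when the fields increase. It implies that the magnetization is concave, and hence continuous, at positive field, and it enters proofs of sharpness of the phase transition \cite{ABF,EHL}.

For real-valued spins, its range of validity was determined by Ellis, Monroe, and Newman \cite{EMN,EN}; see \cite{ABBD} for a recent approach to such inequalities by the maximum principle. Here we ask whether it holds for spins with a continuous symmetry.

Let $(V,E)$ be a finite connected graph, let $N\geq2$, and fix a unit vector $e\in\R^N$. Each vertex carries a spin $\sigma_i\in\Sph^{N-1}$, with longitudinal component $x_i:=\sigma_i\cdot e$. Given weights $k_{uv}\colon[-1,1]\to[0,\infty)$ and fields $h\in\R^V$, the partition function is
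\begin{equation}\label{eq:Z}
Z(h):=\int\prod_{uv\in E}k_{uv}(\sigma_u\cdot\sigma_v)\,
\exp\Bigl(\sum_{i\in V}h_ix_i\Bigr)\prod_{i\in V}d\sigma_i,
\end{equation}
where $d\sigma$ is the uniform probability measure on the sphere. Three ferromagnetic weights are in common use:
\[
k_{uv}(r)=e^{J_{uv}r},\qquad k_{uv}(r)=p_{t_{uv}}(r),\qquad k_{uv}(r)=1+\tau_{uv}r.
\]
Here $J_{uv}>0$, $t_{uv}>0$, $0<\tau_{uv}\leq1$, and $p_t(\sigma\cdot\sigma')$ is the kernel of $e^{t\Delta}$ on $\Sph^{N-1}$. The \emph{exponential} weight gives the standard $O(N)$ model, the \emph{heat-kernel} weight gives the Villain model \cite{Villain}, and the \emph{linear} weight is the one behind the loop $O(N)$ model \cite{DMNS}. We write $\langle x_i;x_j\rangle:=\partial_i\partial_j\log Z$, where $\partial_i:=\partial/\partial h_i$. The GHS inequality is the statement
\begin{equation}\label{eq:GHS}
\langle x_i;x_j;x_k\rangle:=\partial_i\partial_j\partial_k\log Z(h)\leq0,
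\qquad i,j,k\in V,\quad h\in[0,\infty)^V.
\end{equation}

The classical correlation inequalities for vector spins give the signs of covariances. They are due to Ginibre \cite{Ginibre} for $N=2$, and to Dunlop \cite{Dunlop} and Kunz, Pfister, and Vuillermot \cite{KPV} for $N\leq4$; see the review \cite{MP}. Sylvester \cite{Sylvester} studied Ginibre's inequality on a fixed graph as $N\to\infty$. None of these works gives~\eqref{eq:GHS}. For a single spin, \eqref{eq:GHS} is the classical concavity of a ratio of Bessel functions. Munoz \cite{Munoz} recently proved an analogous concavity for one optimally controlled diffusion on the circle. For interacting spins, \eqref{eq:GHS} has, to our knowledge, been open for every $N\geq2$, even on trees.

In the large-$N$ regime, the couplings and fields are proportional to $N$. Given $J_{uv}>0$ for $uv\in E$, we define the pressure per component by
\begin{equation}\label{eq:wN}
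w^N(h):=\frac1N\log\int\exp\Bigl(N\sum_{uv\in E}J_{uv}\,\sigma_u\cdot\sigma_v
+N\sum_{i\in V}h_ix_i\Bigr)\prod_{i\in V}d\sigma_i.
\end{equation}
Its limit is the spherical model \cite{Stanley,KT}, with one constraint per vertex \cite{Knops}. Subscripts on a pressure will denote derivatives in the fields.

\begin{theorem}\label{thm:main}
Let $(V,E)$ be a finite connected graph, and let $i,j,k\in V$, not necessarily distinct.
\begin{enumerate}
\item[\textup{(i)}] Suppose that the graph is a tree, and that the weights are all heat kernels or all linear, with arbitrary parameters. Then, for every $N\geq2$ and $h\in[0,\infty)^V$,
\[
\langle x_i;x_j\rangle\geq0,\qquad \langle x_i;x_j;x_k\rangle\leq0.
\]
\item[\textup{(ii)}] For any graph and couplings, $w^N$ converges locally uniformly, with all its derivatives, to a smooth function $w$. On $[0,\infty)^V$ we have $w_i\geq0$, $w_{ij}>0$, and
\begin{equation}\label{eq:strong}
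w_{ijk}\leq-\bigl(w_i\,w_{ij}w_{ik}+w_j\,w_{ji}w_{jk}+w_k\,w_{ki}w_{kj}\bigr)\leq0.
\end{equation}
\item[\textup{(iii)}] For every $H>0$ there is $N_0$, depending on the graph, the couplings and $H$, such that $w^N_{ijk}\leq0$ on $[0,H]^V$ for all $N\geq N_0$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) place no restriction on the temperature or on the size of the graph. The concavity in a uniform field that they imply therefore passes to infinite-volume limits of the magnetization. The bound~\eqref{eq:strong} has the same form as Graham's refinement of the GHS inequality for Ising spins \cite{Graham}.

Theorem~\ref{thm:main} falls short of the full problem. We do not prove~\eqref{eq:GHS} for the exponential weight at a fixed $N$, even on trees, nor for the Villain model on graphs with cycles. Remark~\ref{rem:exponential} shows where the proof of (i) stops.

For quantum spins the question has a negative answer. The GHS inequality holds for the transverse-field Ising model \cite{BG}, and the spin-$\frac12$ XY model satisfies inequalities of Ginibre type \cite{BLU}, but the latter model violates~\eqref{eq:GHS} already on a star.

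\begin{proposition}\label{prop:quantum}
Let $X_i,Y_i$, $0\leq i\leq3$, be Pauli matrices on four sites, and let
\[
\mathcal H:=-J\sum_{i=1}^3(X_0X_i+Y_0Y_i)-\sum_{i=0}^3h_iX_i.
\]
There are positive $\beta,J,h_0,\dots,h_3$ for which $\partial_1\partial_2\partial_3\log\tr e^{-\beta\mathcal H}>0$.
\end{proposition}

\subsection{Overview of the proof}\label{subsec:overview}

On a tree, the three paths joining $i$, $j$, and $k$ share one vertex $o$. Conditioning on $\sigma_o$ turns the three-point function into a one-dimensional integral,
\begin{equation}\label{eq:overview-tree}
\langle x_i;x_j;x_k\rangle
=\int_{-1}^1\bigl(g^i-\mu(g^i)\bigr)\bigl(g^j-\mu(g^j)\bigr)\bigl(g^k-\mu(g^k)\bigr)\,d\mu.
\end{equation}
Here $\mu$ is the law of $x_o$, and $g^i(x_o)$ is the conditional expectation of $x_i$. Let $f$ be the density of $\mu$ with respect to the law of the longitudinal component of a free spin. The central fact is that
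\[
b_f(x):=(1-x^2)\frac{f'(x)}{f(x)}
\]
is concave, and we use it twice. First, it makes $g^i$, $g^j$, $g^k$ nondecreasing and concave. Second, it forces the third central moment of $\mu$ to be nonpositive. A comparison of skewness then gives the sign of~\eqref{eq:overview-tree}.

In the spherical limit, the constraints $|\sigma_u|=1$ are enforced by multipliers $\lambda_u$. Let $G$ be the inverse of $\diag(\lambda)-J$, let $m=\nabla w$, and let a dot denote the derivative along a direction $a$ of the fields. We will show that
\begin{equation}\label{eq:overview-sphere}
D^3w[a,a,a]=-\tr\bigl[(G\diag\dot\lambda)^3\bigr]-3\sum_u\dot\lambda_u\,\dot m_u^2.
\end{equation}
After polarization, every term has the desired sign as soon as $\dot\lambda\geq0$ and $\dot m\geq0$ for $a\geq0$. These inequalities follow from a discrete maximum principle, because the square of a Green function is subharmonic away from its pole.

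Several steps have counterparts in \cite{Munoz}, for a stationary Hamilton--Jacobi--Bellman equation on the circle. These are the splitting into a cubic and a gradient term, the concavity of the drift and of the linearized solution in the variable $x$, and the sign of the skewness when $N=2$ \cite[Lemmas 3.1--3.3 and 4.3]{Munoz}. The proof of Lemma~\ref{lem:f-shape}(b) below is taken from that paper.

\section{Preliminaries}\label{sec:setup}

We begin with the notation for trees. Let $\nu$ be the law of $\sigma\cdot e$ under $d\sigma$, so that $\nu(dx)$ is proportional to $(1-x^2)^{(N-3)/2}dx$. On functions of $x=\sigma\cdot e=\cos\theta$, the Laplacian of the sphere is
\[
\Delta=(1-x^2)\partial_x^2-(N-1)x\,\partial_x=\partial_\theta^2+(N-2)\cot\theta\,\partial_\theta.
\]
We write $P_t:=e^{t\Delta}$. If $\varphi\in C^\infty([-1,1])$, then $P_t\varphi(x)$ is smooth on $[0,\infty)\times[-1,1]$. Indeed, the eigenfunctions of $\Delta$ are the orthogonal polynomials of $\nu$. Their derivatives grow polynomially in the degree, while the coefficients of $\varphi$ decay faster than any power. Also, $P_t\varphi>0$ when $\varphi>0$.

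By rotation invariance, each edge defines an operator on functions of $x$,
\[
(T_{uv}\varphi)(\sigma\cdot e):=\int k_{uv}(\sigma\cdot\sigma')\,\varphi(\sigma'\cdot e)\,d\sigma'.
\]
For a heat-kernel weight, $T_{uv}=P_{t_{uv}}$. For a linear weight,
\begin{equation}\label{eq:T-linear}
T_{uv}\varphi(x)=\nu(\varphi)+\tau_{uv}\,\nu(x\varphi)\,x.
\end{equation}

Suppose that the graph is a tree, and choose a root $o$. Starting from the leaves, define
\begin{equation}\label{eq:f-rec}
f_u(x):=e^{h_ux}\prod_{v\text{ child of }u}T_{uv}f_v(x).
\end{equation}
For $i$ in the subtree rooted at $u$, define
\begin{equation}\label{eq:g-rec}
g^i_u(x):=x\quad\text{if }i=u,\qquad
g^i_u:=\frac{T_{uv}(f_vg^i_v)}{T_{uv}f_v}\quad\text{if $i$ lies in the subtree of the child $v$}.
\end{equation}
Then $f_u(x_u)$ is the partition function of the subtree of $u$ with $\sigma_u$ held fixed, and $f_ug^i_u$ is the same integral with $x_i$ inserted. In particular, the law $\mu$ of $x_o$ is proportional to $f_o\,\nu$, and $g^i_o(x_o)$ is the conditional expectation of $x_i$ given $\sigma_o$.

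The following form of the maximum principle needs no boundary condition.

\begin{lemma}[Maximum principle]\label{lem:MP}
Let $y,B,C$ be smooth on $[0,T]\times[-1,1]$, with $B(t,1)\leq0\leq B(t,-1)$. If
\[
y_t\leq(1-x^2)y_{xx}+By_x+Cy,\qquad y(0,\cdot)\leq0,
\]
then $y\leq0$.
\end{lemma}
\begin{proof}
Multiplying $y$ by a decaying exponential in $t$, we may assume that $C<0$. Suppose that $y$ has a positive maximum, attained at $(t_0,x_0)$. Then $t_0>0$ and $y_t\geq0$ there. If $|x_0|<1$, then $y_x=0$ and $y_{xx}\leq0$. If $x_0=\pm1$, then the second-order term vanishes and $\pm y_x\geq0$, so $By_x\leq0$. In both cases $y_t\leq Cy<0$, a contradiction.
\end{proof}

We turn to the spherical limit. Regard $J$ as a symmetric matrix which vanishes off the edges. For $\lambda\in\R^V$ such that $L:=\diag(\lambda)-J$ is positive definite, set
\[
S(\lambda,h):=-\frac12\log\det L+\frac12\,h\cdot L^{-1}h+\frac12\sum_u(\lambda_u-1).
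\]
The variational formula below is classical \cite{Stanley,KT,Knops}. We include a proof because we need convergence of the derivatives.

\begin{proposition}[The spherical limit]\label{prop:limit}
For each $h\in\R^V$, the function $S(\cdot,h)$ has a unique minimizer $\lambda(h)$, which is smooth in $h$. Let $w(h)$ be the minimum, and let $G:=L^{-1}$ and $m:=Gh$ be evaluated at $\lambda(h)$. Then $G$ has positive entries, $\nabla w=m$, and
\begin{equation}\label{eq:constraint}
G_{uu}+m_u^2=1,\qquad u\in V.
\end{equation}
Moreover, $w^N-w$ and each of its derivatives are $O(1/N)$, locally uniformly in $h$.
\end{proposition}
\begin{proof}
The domain of $S(\cdot,h)$ is open and convex. Hadamard's inequality gives $2S\geq\sum_u(\lambda_u-1-\log\lambda_u)$, so $S\to\infty$ at infinity. Also $S\to\infty$ at finite boundary points, where $\det L\to0$. The gradient in $\lambda$ has components $\frac12(1-G_{uu}-m_u^2)$, and the Hessian has entries $\frac12G_{uv}^2+m_uG_{uv}m_v$. The Hessian is positive definite by the Schur product theorem. This gives existence, uniqueness, \eqref{eq:constraint}, and, by the implicit function theorem, smoothness. Stationarity in $\lambda$ gives $\nabla w=m$.

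Put $\Lambda:=\diag(\lambda)$. The largest eigenvalue of the nonnegative matrix $\Lambda^{-1/2}J\Lambda^{-1/2}$ is less than $1$, and it equals the spectral radius by the Perron--Frobenius theorem. Hence $G=\sum_{r\geq0}(\Lambda^{-1}J)^r\Lambda^{-1}$, which has positive entries because the graph is connected.

For $t\in\R^V$, let $\Psi(t,h):=S(\lambda(h)-2\mathrm it,h)-w(h)$, with the branch of the logarithm that is continuous in $t$. Let $\phi^1,\dots,\phi^N$ be independent Gaussian vectors in $\R^V$ with covariance $G$, where $\phi^1$ has mean $\sqrt N\,m$ and the others are centered. Write $\phi_u:=(\phi^1_u,\dots,\phi^N_u)$. A Gaussian integration shows that $(|\phi_u|^2-N)_{u\in V}$ has characteristic function $e^{N\Psi(t,h)}$.

From now on $h$ ranges over a compact set. With $M:=G^{1/2}\diag(t)G^{1/2}$, we have $\operatorname{Re}(I-2\mathrm iM)^{-1}\leq I$, and therefore
\begin{equation}\label{eq:Psi-decay}
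|e^{\Psi(t,h)}|\leq\det(I+4M^2)^{-1/4}\leq(1+c|t|^2)^{-1/4}
\end{equation}
for some $c>0$. The matrix $(L-2\mathrm i\diag t)^{-1}$ has norm at most $\|G\|$. Thus all derivatives of $S$ of positive order are bounded at the points $(\lambda(h)-2\mathrm it,h)$, uniformly in $t$. Since $\Psi$ and $\nabla_t\Psi$ vanish at $t=0$ for every $h$, Taylor's formula gives
\begin{equation}\label{eq:Psi-derivatives}
|\partial_h^\alpha\Psi(t,h)|\leq C_\alpha|t|^2\qquad\text{for every multi-index }\alpha.
\end{equation}

We compute the density of $(|\phi_u|^2-N)_u$ at the origin in two ways. In polar coordinates, with $\phi_u=\sqrt N\sigma_u$, it equals $e^{N(w^N-w)}$ times a constant depending only on $N$ and $|V|$. For large $N$ it is also given by Fourier inversion, in view of~\eqref{eq:Psi-decay}. Hence
\begin{equation}\label{eq:local-limit}
e^{N(w^N(h)-w(h))}=c_N\,I_N(h),\qquad I_N(h):=\int_{\R^V}e^{N\Psi(t/\sqrt N,\,h)}\,dt,
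\end{equation}
where $c_N$ does not depend on $J$ or $h$. By~\eqref{eq:Psi-decay} and~\eqref{eq:Psi-derivatives}, the derivative $\partial_h^\alpha$ of the integrand is bounded by
\[
C(1+|t|^2)^{|\alpha|}\,(1+c|t|^2/N)^{-N/4}.
\]
This bound decreases with $N$ and is integrable for large $N$, so each derivative of $I_N$ stays bounded as $N\to\infty$. By dominated convergence, $I_N$ converges uniformly to the Gaussian integral $\int\exp(\frac12t\cdot\nabla_t^2\Psi(0,h)t)\,dt$, which is bounded away from zero. Formula~\eqref{eq:local-limit} also holds for $J=0$ and $h=0$, where its left-hand side is $1$, so $\log c_N$ is bounded. Taking logarithms in~\eqref{eq:local-limit} completes the proof.
\end{proof}

\section{The third derivative and shape estimates}\label{sec:shape}

\subsection{The third derivative}

For a probability measure $\mu$ on $[-1,1]$, we write
\[
\kappa_\mu(F_1,F_2,F_3):=\int\bigl(F_1-\mu(F_1)\bigr)\bigl(F_2-\mu(F_2)\bigr)\bigl(F_3-\mu(F_3)\bigr)\,d\mu.
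\]

\begin{lemma}[Third derivative on a tree]\label{lem:third-tree}
Root the tree at the vertex $o$ common to the three paths joining $i$, $j$, and $k$, and let $\mu$ be the law of $x_o$. Then
\[
\langle x_i;x_j\rangle=\Cov_\mu(g^i_o,g^j_o),\qquad
\langle x_i;x_j;x_k\rangle=\kappa_\mu(g^i_o,g^j_o,g^k_o).
\]
\end{lemma}
\begin{proof}
Each of the three indices either equals $o$, or lies in a component of $V\setminus\{o\}$ that contains neither of the other two. Thus $x_i$, $x_j$, $x_k$ are conditionally independent given $\sigma_o$. Cumulants of orders two and three are central moments, so both formulas follow by conditioning on $\sigma_o$.
\end{proof}

In the spherical limit, let $\lambda^a$ and $m^a$ be the derivatives of $\lambda(h)$ and $m(h)$ in a direction $a\in\R^V$, and put $\Lambda^a:=\diag(\lambda^a)$. Differentiating $Lm=h$ and~\eqref{eq:constraint}, we obtain
\begin{equation}\label{eq:linearized}
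m^a=G(a-\Lambda^am),\qquad \sum_vG_{uv}^2\,\lambda^a_v=2m_um^a_u.
\end{equation}

\begin{lemma}[Third derivative in the spherical limit]\label{lem:third-sphere}
For all $a,b,c\in\R^V$,
\begin{equation}\label{eq:third-sphere}
D^3w[a,b,c]=-\sum_{u,v,z}G_{uv}G_{vz}G_{zu}\,\lambda^a_u\lambda^b_v\lambda^c_z
-\sum_u\bigl(\lambda^a_um^b_um^c_u+\lambda^b_um^a_um^c_u+\lambda^c_um^a_um^b_u\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Both sides are symmetric trilinear forms, so we may assume that $a=b=c$. The point $\lambda(h)+t\lambda^a$ is within $O(t^2)$ of the minimizer $\lambda(h+ta)$. Hence
\[
w(h+ta)=S(\lambda(h)+t\lambda^a,h+ta)+O(t^4),
\]
and it suffices to differentiate $S$ three times along this line. Let $L(t):=L+t\Lambda^a$. The third derivative of $-\frac12\log\det L(t)$ at $t=0$ is $-\tr[(G\Lambda^a)^3]$.

Next, set $y(t):=L(t)^{-1}(h+ta)$ and $q(t):=\frac12(h+ta)\cdot y(t)$. Then $L(t)y'=a-\Lambda^ay$ and $L(t)y''=-2\Lambda^ay'$, and so
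\[
q'=a\cdot y-\tfrac12\,y\cdot\Lambda^ay,\qquad q''=y'\cdot L(t)y',\qquad q'''=-3\,y'\cdot\Lambda^ay'.
\]
Since $y'(0)=m^a$ by~\eqref{eq:linearized}, this proves~\eqref{eq:overview-sphere}, and with it~\eqref{eq:third-sphere}.
\end{proof}

\subsection{Shape estimates}

For a smooth positive function $f$ on $[-1,1]$, define
\[
A_f(\theta):=-\frac{d}{d\theta}\log f(\cos\theta),\qquad b_f(x):=(1-x^2)\frac{f'(x)}{f(x)}.
\]
Both are additive under multiplication of functions, and $b_f(\cos\theta)=A_f(\theta)\sin\theta$. The function $A_f$ is smooth and odd about $0$ and $\pi$. Since $b_f(\pm1)=0$, concavity of $b_f$ implies that $f$ is nondecreasing.

To control $b_f$ along the heat flow, we propagate the stronger property that $A_f$ is concave.

\begin{lemma}[Shape of $f$]\label{lem:f-shape}
Let $f$ be smooth and positive, with $A_f$ concave on $[0,\pi]$. Then
\begin{enumerate}
\item[\textup{(a)}] $A_{P_tf}$ is concave on $[0,\pi]$ for every $t\geq0$;
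\item[\textup{(b)}] $b_f$ is concave on $[-1,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A(t,\theta):=A_{P_tf}(\theta)$. The heat equation gives
\[
A_t=A_{\theta\theta}-2AA_\theta+(N-2)(A\cot\theta)_\theta.
\]
Thus $y:=A_{\theta\theta}$ vanishes at $0$ and $\pi$ and satisfies
\begin{equation}\label{eq:y}
y_t=y_{\theta\theta}-2Ay_\theta-6A_\theta\,y+(N-2)(A\cot\theta)_{\theta\theta\theta}.
\end{equation}
We need two facts about the cotangent. First, from the series $\theta\cot\theta=1-2\sum_{r\geq1}\zeta(2r)(\theta/\pi)^{2r}$,
\[
F(\theta):=(\theta\cot\theta)'''\leq0,\qquad
\bigl((\pi-\theta)\cot\theta\bigr)'''=F(\pi-\theta)\leq0,\qquad 0<\theta<\pi.
\]
Second, with $\rho(\theta):=\theta(\pi-\theta)/2$, the function $\rho\cot\theta$ is smooth on $[0,\pi]$, so $C_0:=\sup|(\rho\cot\theta)'''|$ is finite.

Fix $T,\epsilon>0$, and choose $C>6\sup|A_\theta|+(N-2)C_0$, where the supremum is over $[0,T]\times[0,\pi]$. We claim that $y<\epsilon e^{Ct}$ on this rectangle. If not, equality holds for a first time $t_0>0$, at some $\theta_0\in(0,\pi)$. Put $\delta:=\epsilon e^{Ct_0}$. At $(t_0,\theta_0)$ we have
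\[
y=\delta,\qquad y_\theta=0,\qquad y_{\theta\theta}\leq0,\qquad y_t\geq C\delta.
\]
The function $\widetilde A:=A(t_0,\cdot)+\delta\rho$ has second derivative $y(t_0,\cdot)-\delta\leq0$. It is therefore concave, and it vanishes at $0$ and $\pi$. Its tangent line at $\theta_0$ is nonnegative at both endpoints, and so has the form $p\theta+q(\pi-\theta)$ with $p,q\geq0$. Moreover, $\widetilde A$ agrees with this line to third order, because $\widetilde A''(\theta_0)=\widetilde A'''(\theta_0)=0$. It follows that
\[
(\widetilde A\cot\theta)'''(\theta_0)=pF(\theta_0)+qF(\pi-\theta_0)\leq0.
\]
Hence $(A\cot\theta)_{\theta\theta\theta}\leq C_0\delta$ at $(t_0,\theta_0)$, and~\eqref{eq:y} gives $y_t<C\delta$. This contradiction proves the claim. Letting $\epsilon\to0$ gives $y\leq0$.

(b) We follow the chord argument of \cite[Lemma~3.2]{Munoz}. With $A=A_f$, we have $b_f'(\cos\theta)=-A'-A\cot\theta$, and thus
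\[
\sin\theta\;b_f''(\cos\theta)=A''+\frac{A'\sin\theta\cos\theta-A}{\sin^2\theta}.
\]
A concave function vanishing at $0$ and $\pi$ is nonnegative and satisfies $-A/(\pi-\theta)\leq A'\leq A/\theta$. This implies $|A'|\sin\theta\leq A$, so both terms on the right are nonpositive.
\end{proof}

\begin{lemma}[Shape of the conditional expectations]\label{lem:g-shape}
In the setting of Theorem~\ref{thm:main}\textup{(i)}, and for any choice of root, every $b_{f_u}$ is concave, and every $g^i_u$ is smooth, nondecreasing, and concave.
\end{lemma}
\begin{proof}
We argue by induction from the leaves, starting with heat-kernel weights. The factor $e^{h_ux}$ has $A=h_u\sin\theta$, which is concave. By~\eqref{eq:f-rec} and Lemma~\ref{lem:f-shape}(a), every $A_{f_u}$ is concave. Both parts of Lemma~\ref{lem:f-shape} then show that $b_{P_tf_u}$ is concave for all $u$ and all $t\geq0$.

The function $g^u_u=x$ has the required shape. Suppose that $g^i_v$ does, and set
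\[
g(t,\cdot):=\frac{P_t(f_vg^i_v)}{P_tf_v},\qquad B(t,x):=2b_{P_tf_v}(x)-(N-1)x.
\]
Then $g_t=(1-x^2)g_{xx}+Bg_x$. Differentiating in $x$, we find that $y:=g_x$ and $z:=g_{xx}$ satisfy
\begin{align*}
y_t&=(1-x^2)y_{xx}+(B-2x)y_x+B_x\,y,\\
z_t&=(1-x^2)z_{xx}+(B-4x)z_x+(2B_x-2)z+B_{xx}\,y.
\end{align*}
Since $B(t,\pm1)=\mp(N-1)$, Lemma~\ref{lem:MP} applies to $-y$ and gives $y\geq0$. As $B_{xx}\leq0$, the last term in the second equation is then nonpositive, and Lemma~\ref{lem:MP} gives $z\leq0$. By~\eqref{eq:g-rec}, $g^i_u=g(t_{uv},\cdot)$, which completes the induction.

Now consider linear weights, and assume the conclusion at a child $v$ of $u$. Let $\mu_v$ be the probability measure proportional to $f_v\nu$, and set $c:=\tau_{uv}\mu_v(x)$. Since $f_v$ is nondecreasing and $\nu$ is even, $0\leq c<1$. By~\eqref{eq:T-linear}, $T_{uv}f_v$ is a positive multiple of $1+cx$, and
\[
b_{1+cx}''(x)=-\frac{2c(1-c^2)}{(1+cx)^3}\leq0.
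\]
The factor $e^{h_ux}$ contributes the concave function $h_u(1-x^2)$, so $b_{f_u}$ is concave. Finally, \eqref{eq:T-linear} and~\eqref{eq:g-rec} give
\[
(g^i_u)'(x)=\frac{\tau_{uv}\Cov_{\mu_v}(x,g^i_v)}{(1+cx)^2}.
\]
The covariance is nonnegative by Chebyshev's inequality for monotone functions. Thus $(g^i_u)'$ is nonnegative and nonincreasing.
\end{proof}

The corresponding estimate in the spherical limit is that the multipliers increase with the fields. It is closely related to the stability of inverse $M$-matrices under entrywise powers; see \cite{DMS}. We give a direct proof.

\begin{lemma}[Monotonicity of the multipliers]\label{lem:multipliers}
Let $h,a\in[0,\infty)^V$, with $a\neq0$. Then, for every $u\in V$,
\[
\lambda^a_u\geq m_ua_u\geq0,\qquad m^a_u>0.
\]
\end{lemma}
\begin{proof}
If $h=0$, then $m=0$. The matrix $(G_{uv}^2)$ is positive definite, so~\eqref{eq:linearized} gives $\lambda^a=0$ and $m^a=Ga$, and the claim holds.

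Assume that $h\neq0$, so that all $m_u$ are positive. We normalize by the magnetization, setting
\[
\gamma_{uv}:=\frac{G_{uv}}{m_um_v},\qquad \xi_u:=\frac{m^a_u}{m_u},\qquad
\eta_u:=m_u^2\lambda^a_u,\qquad \alpha_u:=m_ua_u.
\]
Since $Lm=h$, the inverse $\mathcal L:=\diag(m)\,L\,\diag(m)$ of $\gamma$ is a graph Laplacian with killing:
\[
(\mathcal L\varphi)_u=\sum_vJ_{uv}m_um_v(\varphi_u-\varphi_v)+h_um_u\varphi_u.
\]
Let $\Gamma$ be the matrix with entries $\gamma_{uv}^2$. The system~\eqref{eq:linearized} becomes $\mathcal L\xi=\alpha-\eta$ and $\Gamma\eta=2\xi$. Eliminating $\xi$, we get
\begin{equation}\label{eq:eta}
Q\eta=2\alpha,\qquad Q:=\mathcal L\Gamma+2I.
\end{equation}

For any function $\varphi$ on $V$,
\[
\bigl(\mathcal L(\varphi^2)\bigr)_u
=2\varphi_u(\mathcal L\varphi)_u-\sum_vJ_{uv}m_um_v(\varphi_u-\varphi_v)^2-h_um_u\varphi_u^2
\leq2\varphi_u(\mathcal L\varphi)_u.
\]
We apply this to the columns of $\gamma$. We also use the identity $\sum_u(\mathcal L\varphi)_u=\sum_uh_um_u\varphi_u$ for the columns of $\Gamma$. The result is
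\begin{equation}\label{eq:Q}
Q_{uv}\leq0\quad(u\neq v),\qquad Q_{uu}\leq2\gamma_{uu}+2,\qquad \sum_uQ_{uv}\geq2.
\end{equation}
Suppose that $U:=\{u:\eta_u<0\}$ is nonempty, and sum~\eqref{eq:eta} over $u\in U$. By~\eqref{eq:Q}, the sum $\sum_{u\in U}Q_{uv}$ is nonpositive for $v\notin U$, and is at least $2$ for $v\in U$. Hence
\[
0\leq2\sum_{u\in U}\alpha_u=\sum_v\eta_v\sum_{u\in U}Q_{uv}\leq2\sum_{v\in U}\eta_v<0,
\]
which is impossible. So $\eta\geq0$.

Dropping the off-diagonal terms in~\eqref{eq:eta}, and using~\eqref{eq:constraint}, we now obtain
\[
m_ua_u=\alpha_u\leq(\gamma_{uu}+1)\eta_u=(G_{uu}+m_u^2)\lambda^a_u=\lambda^a_u.
\]
In particular $\eta\neq0$, and so every component of $\xi=\frac12\Gamma\eta$ is positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For the tree, it remains to find the sign of the moment in Lemma~\ref{lem:third-tree}. We first treat the case in which all three functions equal $x$.

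\subsection{The cubic moment}

\begin{lemma}[Sign of the skewness]\label{lem:skew}
Let $f$ be smooth and positive, with $b_f$ concave, and let $\mu$ be the probability measure proportional to $f\nu$. Then
\[
\kappa_\mu(x,x,x)\leq-\frac{2\Var_\mu(x)}{\mu(1-x^2)}\Cov_\mu(x,x^2)\leq0.
\]
\end{lemma}
\begin{proof}
The function $s(x):=(N-1)x-b_f(x)$ is convex. The derivative of $(1-x^2)^{(N-1)/2}f$ is $-s\,(1-x^2)^{(N-3)/2}f$, so integration by parts gives
\begin{equation}\label{eq:parts}
\mu(s\varphi)=\mu\bigl((1-x^2)\varphi'\bigr),\qquad \varphi\in C^1([-1,1]).
\end{equation}
Let $\bar x:=\mu(x)$ and $c:=\Var_\mu(x)/\mu(1-x^2)>0$, and set $\psi:=x-\bar x-cs$. Then $\psi$ is concave, and by~\eqref{eq:parts} it is orthogonal to $1$ and to $x$ in $L^2(\mu)$.

We claim that $\mu(\psi\,(x-\bar x)^2)\leq0$. This is clear if $\psi\equiv0$. Otherwise $\{\psi>0\}$ is a nonempty interval, with endpoints $r_1<r_2$, and $\psi\,(x-r_1)(x-r_2)\leq0$ on $[-1,1]$. The claim follows, because $(x-r_1)(x-r_2)$ and $(x-\bar x)^2$ differ by an affine function. Using~\eqref{eq:parts} again,
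\[
\kappa_\mu(x,x,x)\leq c\,\mu\bigl(s\,(x-\bar x)^2\bigr)
=2c\,\mu\bigl((1-x^2)(x-\bar x)\bigr)=-2c\Cov_\mu(x,x^2).
\]

To find the sign of this covariance, normalize $f$ so that $\nu(f)=1$. We write the covariance as a double integral, and pair $(x,y)$ with $(-y,-x)$:
\[
2\Cov_\mu(x,x^2)=\iint_{x+y>0}(x-y)^2(x+y)\bigl[f(x)f(y)-f(-y)f(-x)\bigr]\,\nu(dx)\,\nu(dy).
\]
On this region $x>-y$ and $y>-x$. Since $f$ is nondecreasing, the bracket is nonnegative.
\end{proof}

\subsection{The mixed moment}

Van Zwet \cite{vanZwet} showed that a concave increasing change of variable lowers the skewness. We need a version of this principle for three different functions.

\begin{lemma}[Comparison of third moments]\label{lem:mixed}
Let $\mu$ be a probability measure on $[-1,1]$ with $\kappa_\mu(x,x,x)\leq0$. If $g_1,g_2,g_3\in C^1([-1,1])$ are nondecreasing and concave, then $\kappa_\mu(g_1,g_2,g_3)\leq0$.
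\end{lemma}
\begin{proof}
Let $F_1,F_2$ be continuous and nondecreasing, and let $g\in C^1$ be nondecreasing and concave. We claim that
\begin{equation}\label{eq:replace}
\kappa_\mu(F_1,F_2,x)\leq0\quad\Longrightarrow\quad\kappa_\mu(F_1,F_2,g)\leq0.
\end{equation}
We may assume that $F_1$ and $F_2$ have mean zero. Put $R:=F_1F_2-\mu(F_1F_2)$, so that $\mu(R)=0$ and $\kappa_\mu(F_1,F_2,\varphi)=\mu(R\varphi)$ for every $\varphi$. By Chebyshev's inequality, $\mu(F_1F_2)\geq0$.

If $R(r)>0$, then $F_1(r)$ and $F_2(r)$ are nonzero and have the same sign. If they are positive, then $R>0$ on $[r,1]$. If they are negative, then $R>0$ on $[-1,r]$. Hence the nonempty closed set $\{R\leq0\}$ is an interval $[r_1,r_2]$.

Let $\ell$ be the affine function that agrees with $g$ at $r_1$ and $r_2$, or the tangent to $g$ if $r_1=r_2$. Its slope $\ell'$ is nonnegative. By concavity, $g-\ell$ is nonnegative on $[r_1,r_2]$ and nonpositive elsewhere. Therefore $R\,(g-\ell)\leq0$, and
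\[
\kappa_\mu(F_1,F_2,g)=\mu(Rg)\leq\mu(R\ell)=\ell'\,\kappa_\mu(F_1,F_2,x).
\]
This proves~\eqref{eq:replace}. Since $\kappa_\mu$ is symmetric, three applications of~\eqref{eq:replace} show in turn that $\kappa_\mu(x,x,g_3)$, $\kappa_\mu(x,g_2,g_3)$, and $\kappa_\mu(g_1,g_2,g_3)$ are nonpositive.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Choose $o$ and $\mu$ as in Lemma~\ref{lem:third-tree}. By Lemma~\ref{lem:g-shape}, $b_{f_o}$ is concave, and $g^i_o,g^j_o,g^k_o$ are nondecreasing and concave. Chebyshev's inequality gives $\langle x_i;x_j\rangle\geq0$. Lemma~\ref{lem:skew} gives $\kappa_\mu(x,x,x)\leq0$, and Lemma~\ref{lem:mixed} then gives $\langle x_i;x_j;x_k\rangle\leq0$.

(ii) The convergence and the inequality $w_i=(Gh)_i\geq0$ follow from Proposition~\ref{prop:limit}. Let $a,b,c$ be the coordinate vectors at $i,j,k$, so that $m^a_u=w_{ui}$, and similarly for $b$ and $c$. Lemma~\ref{lem:multipliers} shows that $w_{ui}>0$ and that every summand in~\eqref{eq:third-sphere} is nonnegative. It also gives $\lambda^a_i\geq w_i$. Keeping only the term $u=i$, we get
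\[
\sum_u\lambda^a_um^b_um^c_u\geq w_i\,w_{ij}w_{ik}.
\]
The terms containing $\lambda^b$ and $\lambda^c$ are bounded in the same way, which proves~\eqref{eq:strong}.

(iii) On the compact set $[0,H]^V$, the entries of $G$ and the derivatives $w_{uv}$ are continuous and positive, and hence bounded below. Since $w_i=(Gh)_i$, it follows from~\eqref{eq:strong} that $w_{ijk}\leq-c|h|$ there, for some $c>0$. Both $w^N$ and $w$ are even in $h$, so their third derivatives vanish at $h=0$. Proposition~\ref{prop:limit}, applied to the fourth derivatives, then gives $|w^N_{ijk}-w_{ijk}|\leq C|h|/N$ on $[0,H]^V$ for large $N$. The conclusion follows once also $N\geq C/c$.
\end{proof}

\begin{remark}[The exponential weight]\label{rem:exponential}
Lemma~\ref{lem:g-shape} is false for the exponential weight. Take two spins with weight $e^{Jr}$, and a field $h$ on the second one. As $h\to\infty$, the conditional expectation of $x_2$ given $x_1=x$ equals
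\[
c(h)+\frac{J}{2h^2}\bigl((N-1)x+Jx^2\bigr)+O(h^{-3}),
\]
where $c(h)$ does not depend on $x$. The leading nonconstant term is strictly convex, and it is not monotone when $2J>N-1$. This does not contradict~\eqref{eq:GHS}, but a proof for this weight would have to allow a controlled amount of convexity.
\end{remark}

\section{Proof of Proposition~\ref{prop:quantum}}\label{sec:quantum}

We first allow separate couplings for each term, and consider
\[
\mathcal H:=-\sum_{i=1}^3(K_iX_0X_i+J_iY_0Y_i)-\sum_{i=0}^3h_iX_i.
\]
This operator commutes with $\Pi:=X_0X_1X_2X_3$. Let $\mathcal E$ be its lowest eigenvalue on the subspace $\Pi=1$. At the base point
\[
J_i=K_i=0,\qquad h_0=0,\qquad h_1=h_2=h_3=1,
\]
this eigenvalue is simple, and its eigenvector has $X_i=1$ for all $i$. Hence $\mathcal E$ is analytic in all the parameters near the base point.

Conjugation by $X_i$ shows that $\mathcal E$ is even in $J_i$. When $J_i=0$, the operator $X_i$ commutes with $\mathcal H$, and by continuity it equals $1$ on the eigenvector. In that case $\partial_i\mathcal E=-1$, and so $\partial_1\partial_2\partial_3\mathcal E=0$. It follows that
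\begin{equation}\label{eq:factor}
\partial_1\partial_2\partial_3\mathcal E=J_1^2J_2^2J_3^2\,\mathcal R,
\end{equation}
with $\mathcal R$ analytic near the base point.

Suppose now that $K_1=K_2=K_3=h_0=0$, and let $\omega_i:=(h_i^2+J_i^2)^{1/2}$. Then $Y_0$ commutes with $\mathcal H$. On each eigenspace $Y_0=\pm1$, the ground state is a product state with energy $-\sum_i\omega_i$, in which $X_i$ has expectation $h_i/\omega_i$ for $i=1,2,3$. The operator $\Pi$ exchanges these two states, and their symmetric combination is the eigenvector for $\mathcal E$. On the subspace $\Pi=1$ we have $X_0=X_1X_2X_3$, and the right-hand side commutes with $Y_0$. By first-order perturbation theory,
\[
\mathcal E=-\sum_{i=1}^3\omega_i,\qquad \partial_0\mathcal E=-\prod_{i=1}^3\frac{h_i}{\omega_i}.
\]
Since $\partial_i(h_i/\omega_i)=J_i^2/\omega_i^3$, comparison with~\eqref{eq:factor} shows that $\mathcal R=0$ and $\partial_0\mathcal R=-1$ at the base point.

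Keep $h_1=h_2=h_3=1$, and fix a small $h_0>0$ for which $\mathcal R<0$ at zero coupling. At zero coupling, $\mathcal E$ is now the lowest eigenvalue on the whole space, and it is simple. Both properties persist when all $J_i$ and $K_i$ equal a sufficiently small $J>0$. For such $J$, \eqref{eq:factor} gives $\partial_1\partial_2\partial_3\mathcal E<0$.

Finally, for complex fields near the chosen ones, the real parts of all other eigenvalues exceed $\operatorname{Re}\mathcal E$ by some fixed $c>0$. There we have, uniformly as $\beta\to\infty$,
\[
\log\tr e^{-\beta\mathcal H}=-\beta\mathcal E+O(e^{-c\beta}).
\]
By Cauchy's estimates, this relation may be differentiated in the fields. Therefore $\partial_1\partial_2\partial_3\log\tr e^{-\beta\mathcal H}>0$ for large $\beta$. \qed

\end{document}
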